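\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
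\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frob}{\operatorname{Frob}}

\title{On the Fontaine--Mazur Conjecture for Anderson Motives with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Fontaine and Mazur predict that local conditions are enough to recognize the Galois representations of a number field which come from motives. We prove a counterpart of this prediction for Anderson motives, over smooth affine varieties of any dimension over a finite field. A representation over a complete local $A_\ell$-algebra $R$ comes from a motive with coefficients in $R$ if and only if it has \emph{bounded ramification} away from $\ell$ and \emph{finite height} above $\ell$, and the motive is then unique. Neither semisimplicity nor any property of Frobenius eigenvalues is assumed.

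The extension of coefficients cannot be avoided. We show, however, that over $A_\ell$ these representations are exactly the direct summands of limits of Tate modules of usual Anderson $A$-motives of bounded level. We also deduce that the corresponding deformation rings are algebraic, that Frobenius traces generate a finitely generated field, and that companions exist at almost all places.

{\footnotesize\tableofcontents}

\section{Introduction}
\subsection{The picture over number fields}
Let $F$ be a number field and $\ell$ a prime number. The $\ell$-adic realization of a motive over $F$ obeys two local restrictions: it is unramified at almost all places, and it is potentially semistable above $\ell$. Fontaine and Mazur \cite{FM} call \emph{geometric} the representations having these two properties, and they predict that there is no further restriction.

\begin{Conjecture*}
Let $V$ be an irreducible geometric representation of $G_F$.
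\begin{enumerate}[label=(FM$\arabic*$),leftmargin=*]
\item\label{FM1} $V$ occurs in the realization of a motive.
\item\label{FM2} The Frobenius polynomials of $V$ have coefficients in a number field, and $V$ has companions at the other primes.
\end{enumerate}
\end{Conjecture*}

For extensions, the corresponding prediction is due to Bloch and Kato \cite{BK}. It identifies a space of Galois extensions, cut out by local conditions, with the integral part of motivic cohomology \emph{tensored with $\bQ_\ell$}. A statement which covers all geometric representations must therefore allow the coefficients of the motive to be extended. A version of \ref{FM1} for local systems on varieties was formulated by Liu and Zhu \cite{LZ}. For $\overline{\bQ}_\ell$-local systems on smooth varieties over a finite field of characteristic $p\neq\ell$, \ref{FM2} holds up to twist by the work of L.~Lafforgue, Deligne and Drinfeld \cite{Laf,Del,Dri}, which rests on the Langlands correspondence.

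\subsection{The picture over function fields}
In function field arithmetic, motives are replaced by Anderson $A$-motives \cite{And1}, and both the base and the coefficients have characteristic $p$. Taguchi and Tamagawa \cite{Tag2,Tam} proved that the $\ell$-adic realization is fully faithful once homomorphisms are tensored with $A_\ell$. Gazda \cite{Gaz} constructed the integral part of $A$-motivic cohomology, and asked to what extent it can be read on the $\ell$-adic realization, independently of $\ell$. Behind this question stands a more general one: which Galois representations are motivic? The present text answers it by local conditions, in the manner of \ref{FM1}.

\subsubsection*{The setting}
Let $\bF$ be the field with $q$ elements. Tensor products without subscript are taken over $\bF$. Let $A$ be the ring of functions regular outside one closed point on a smooth, projective, geometrically irreducible curve over $\bF$, and let $K$ be its fraction field. We fix a maximal ideal $\ell$ of $A$, with completions $A_\ell\subset K_\ell$.

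Let $U=\Spec B$ be a smooth connected affine variety over $\bF$ of dimension $d\geq 1$, with function field $F$. Let $\kappa:A\to B$ be a morphism of $\bF$-algebras such that $\kappa(\ell)B=B$, and let $\fj$ be the kernel of the induced map $A\otimes B\to B$. We choose a normal projective compactification $X$ of $U$, and we let $S$ be the finite set of points of codimension one of $X$ outside $U$. If $F$ is a global field, then $B$ is its ring of $S$-integers, and $S$ contains the places above $\ell$.

A \emph{motive with coefficients in} an $A$-algebra $R$ is a finite projective $R\otimes B$-module $M$ of constant rank, together with an isomorphism $\tau_M:(\tau^*M)[\fj^{-1}]\to M[\fj^{-1}]$, where $\tau$ is the identity on $R$ and the $q$-Frobenius on $B$. For $R=A$ this is an Anderson $A$-motive over $B$. \emph{The tensor product $R\otimes B$ is never completed}, so a motive is described by finitely many elements of $R$.

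Now let $(R,\fm)$ be a complete Noetherian local $A_\ell$-algebra with finite residue field. An \emph{$R$-representation} is a finite free $R$-module with a continuous linear action of $\pi_1(U)$. Each motive $\uM$ with coefficients in $R$ has a realization $\T\uM$, which is an $R$-representation.

\subsubsection*{Geometric representations}
Wild inertia may act through an infinite quotient even away from $\ell$, so a condition is needed at every $x\in S$. We say that an $R$-representation $V$ has \emph{bounded ramification} at $x$ if the differents at $x$ of the fields cut out by the $V/\fm^nV$ all divide one power of a uniformizer $\varpi$ at $x$. When $d=1$, this means that some ramification group in the upper numbering acts trivially.

We say that $V$ has \emph{level $(h,c)$} at $x$ if the Frobenius space of each $V/\fm^nV$ contains a lattice on which Frobenius and its inverse have poles bounded by $\varpi^c\fj^h$ (Definition \ref{def:level}). We say that $V$ has \emph{finite height} at $x$ if it has some level there. This only involves the decomposition group at $x$. It holds for the crystalline representations of Hartl--Kim \cite{HK}, and for potentially crystalline ones (Remark \ref{rmk:crystalline}).

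We call $V$ \emph{geometric} if it has finite height at the places of $S$ above $\ell$ and bounded ramification at the other places of $S$. Our main result is the analogue of \ref{FM1} (Theorems \ref{thm:local} and \ref{thm:main} in the text).

\begin{MainTheorem}\label{mthm:A}
The functor $\T$ is an equivalence from the category of motives with coefficients in $R$ to the category of geometric $R$-representations.
\end{MainTheorem}

For instance, let $F$ be a finite extension of $K$ and let $\rho:G_F\to\GL_r(A_\ell)$ be continuous and unramified at almost all places. Suppose that $\rho$ is potentially crystalline above $\ell$, and trivial on some ramification group at each of the other places. Then $\rho$ is the Tate module of a motive with coefficients in $A_\ell$.

\subsubsection*{Limits of Anderson $A$-motives}
One cannot hope for coefficients in $A$. There are uncountable families of absolutely irreducible geometric representations, whereas there are only countably many $A$-motives (Example \ref{ex:uncountable}). Thus the literal translation of \ref{FM1} is false. The following statement, which involves only usual $A$-motives, replaces it (Theorem \ref{thm:limits}).

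\begin{MainTheorem}\label{mthm:B}
An $A_\ell$-representation $V$ is geometric if and only if it is a direct summand of an $A_\ell$-representation $V'$ with the following property: there are Anderson $A$-motives $\uM_n$ over $B$, all of one level, such that $V'/\ell^nV'\cong \T_\ell\uM_n/\ell^n\T_\ell\uM_n$ for all $n\geq1$. The $\uM_n$ can be taken in a single family parametrized by an affine space over $A$.
\end{MainTheorem}

\subsubsection*{Deformation rings and companions}
Since $R$ is arbitrary, Theorem \ref{mthm:A} applies to universal deformations. Let $k$ be a finite extension of $A/\ell$ and let $\bar\rho:\pi_1(U)\to\GL_r(k)$ have level $(h,c)$ at every place of $S$.

\begin{MainTheorem}\label{mthm:C}
The lifts of $\bar\rho$ of level $(h,c)$ are classified by a complete Noetherian local $A_\ell$-algebra $R^{\square}$. There is a finitely generated $A$-algebra $R_0$, and a motive $\uM_0$ of level $(h,c)$ with coefficients in $R_0$, such that $R^{\square}$ is the completion of $R_0$ at a maximal ideal and the universal lift is the realization of $\uM_0$ over $R^\square$.
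\end{MainTheorem}

We turn to \ref{FM2}. For a closed point $u$ of $U$, let $\fp_u$ be the maximal ideal of $A$ under $u$, let $\Frob_u$ be an arithmetic Frobenius element, and put $\chi_u(V)=\det(1-Y\Frob_u^{-1}\mid V)$.

\begin{MainTheorem}\label{mthm:D}
Let $\cO$ be the ring of integers of a finite extension of $K_\ell$, and let $V$ be a geometric $\cO$-representation, of rank $r$ and level $(h,c)$. There is a finitely generated sub-$A$-algebra $R_0\subset \cO$ such that the following holds.
\begin{enumerate}[label=$(\arabic*)$]
\item For every $u$, the coefficients of $\chi_u(V)$ belong to $R_0[\fp_u^{-1}]$.
\item For almost every maximal ideal $\ell'$ of $A$, there are an $A$-algebra embedding $\iota$ of $R_0$ in the ring of integers $\cO'$ of a finite extension of $K_{\ell'}$, and a geometric $\cO'$-representation $V'$ on the complement $U'$ of the fibre of $U$ above $\ell'$, such that $\chi_u(V')=\iota\chi_u(V)$ for all closed points $u\in U'$. The Zariski closures of the monodromy groups of $V$ and $V'$ are conjugate in $\GL_r$ over a common extension of their coefficient fields.
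\item For every $n$, $V$ is congruent modulo $\fm^n$ to the realization of a motive of rank $r$ and level $(h,c)$ whose coefficients are algebraic over $K$.
\end{enumerate}
\end{MainTheorem}

As further consequences, rigid geometric representations have algebraic coefficients up to twist, and representations with everywhere bounded ramification have rational $L$-functions (Corollaries \ref{cor:rigid} and \ref{cor:rational}).

\subsubsection*{Earlier work}
For motives whose coefficients come from $A$, the full faithfulness in Theorem \ref{mthm:A} is the theorem of Taguchi and Tamagawa. The main new point is essential surjectivity. For everywhere unramified representations on a projective variety, algebraization is a consequence of Grothendieck's existence theorem; the link between such representations and families of Frobenius-periodic bundles appears in Laszlo's note \cite{Las}. In rank one, B\"ockle \cite{Boc} relates compatible systems to algebraic Hecke characters. There compatibility is a hypothesis, while here it is a conclusion. The boundedness of ramification of Drinfeld modules was studied by Taguchi \cite{Tag1} and Mornev \cite{Mor}.

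The notion of finite height is adapted from Fontaine \cite{Fon}. Hartl and Kim \cite[\S\S7--8]{HK} used a torsion version of it to construct local deformation rings in equal characteristic. Theorem \ref{mthm:C} is a global statement, close in spirit to the work of Emerton and Gee over $p$-adic fields \cite{EG}. Our minimal lattices are modelled on those of Caruso--Liu \cite{CL} and on the maximal models of Gardeyn and Gazda \cite{Gar,Gaz}. The contracting property of the Cartier operator, on which our proof rests, is the one behind Anderson's nuclei \cite{And2} and Blickle's gauges \cite{Bli}.

\subsection{Plan of the paper}
Section \ref{sec:motives} introduces motives with coefficients, and shows that projectivity can be tested after completion. Section \ref{sec:local} is local: we construct minimal lattices and prove that, away from $\ell$, finite height and bounded ramification are the same condition.

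Theorem \ref{mthm:A} is proved in Section \ref{sec:algebraization}. The motive of $V$ is the module of those sections of its $\varphi$-module whose poles along $S$ stay bounded modulo all powers of $\fm$. There are enough such sections because the Cartier operator divides the order of poles by $q$. There are not too many, because they pair with the bounded sections of the dual into the uncompleted ring $R\otimes B$. Section \ref{sec:families} contains the proofs of Theorems \ref{mthm:B}, \ref{mthm:C} and \ref{mthm:D}, followed by two examples.

\section{Motives with coefficients and their realizations}\label{sec:motives}
We keep the notation of the introduction. For $e\geq 0$, let $B_e$ be the set of elements of $B$ whose poles along $S$ have order at most $e$. As $X$ is normal and projective, $B_e$ has finite dimension over $\bF$. Because $\kappa(\ell)B=B$, we may fix once and for all an element
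\[
g\in\fj\quad\text{such that}\quad g\equiv 1 \pmod{\ell(A\otimes B)}.
\]

\subsection{Definitions}
The ideal $\fj$ of $A\otimes B$ is invertible. A \emph{coefficient ring} is an $A$-algebra $R$ such that $\fj$ generates an invertible ideal of $R\otimes B$. This holds if $R$ or $B$ is flat over $A$, so it is no restriction when $\kappa$ is injective. It also holds if $\ker\kappa$ generates the unit ideal of $R$, as $\fj$ then generates the unit ideal. In particular, every $A_\ell$-algebra is a coefficient ring. For an $R\otimes B$-module $N$, we write $N[\fj^{-1}]$ for its restriction to the affine open complement of the zero locus $\bV(\fj)$, and $N_F$ for $N\otimes_BF$. Since $B$ is smooth, $\tau$ is finite and faithfully flat.

\begin{Definition}
A \emph{motive with coefficients in $R$} is a pair $\uM=(M,\tau_M)$ made of a finite projective $R\otimes B$-module of constant rank and an isomorphism $\tau_M:(\tau^*M)[\fj^{-1}]\to M[\fj^{-1}]$. Morphisms are the linear maps compatible with these isomorphisms. We write $\varphi(m)=\tau_M(\tau^*m)$.
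\end{Definition}

Motives have direct sums, tensor products and duals. A morphism of coefficient rings $R\to R'$ induces a functor $\uM\mapsto\uM\otimes_RR'$.

\subsection{The realization functor}
Let $\tilde B$ be the union of the finite \'etale $B$-algebras contained in a separable closure $F^s$ of $F$. By \cite[Prop.~4.1.1]{Kat}, the functor
\[
V\longmapsto D(V)=(V\otimes\tilde B)^{\pi_1(U)},\qquad \varphi=\mathrm{id}\otimes\Frob_q,
\]
is an exact equivalence from finite $\bF$-linear representations of $\pi_1(U)$ to finite projective $B$-modules $D$ equipped with an isomorphism $\tau^*D\to D$. Moreover
\begin{equation}\label{eq:comparison}
D(V)\otimes_B\tilde B=V\otimes\tilde B .
\end{equation}
By a \emph{finite representation} we mean an $A_\ell$-module of finite cardinality with a continuous linear action of $\pi_1(U)$. For such a $V$, the element $g-1$ is nilpotent on $D(V)$, so $g$ acts bijectively. The $F$-vector space $D(V)_F$ is the \emph{Frobenius space} of $V$, in the terminology of \cite[\S4.1]{Gaz}.

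A \emph{complete coefficient ring} is a complete Noetherian local $A_\ell$-algebra $(R,\fm)$ with finite residue field. For such a ring we put
\[
R_n=R/\fm^n,\qquad \Lambda=R\otimes B,\qquad \hat\Lambda=\varprojlim_n R_n\otimes B .
\]
The ring $\Lambda$ is Noetherian, and $\Lambda\to\hat\Lambda$ is flat and injective. By \eqref{eq:comparison} and faithfully flat descent, a finite $R_n$-linear representation $V$ is free of rank $r$ over $R_n$ if and only if $D(V)$ is projective of rank $r$ over $R_n\otimes B$. Passing to the limit, $V\mapsto\varprojlim D(V/\fm^nV)$ is an equivalence from $R$-representations to finite projective $\hat\Lambda$-modules $D$ of constant rank equipped with an isomorphism $\tau^*D\to D$. It respects tensor products and duals.

Since $g$ is a unit of $\hat\Lambda$, the completion $\hat M=M\otimes_\Lambda\hat\Lambda$ of a motive is such a module. The \emph{realization} $\T\uM$ is the corresponding $R$-representation. The usual Tate module of an Anderson $A$-motive is $\T_\ell\uM=\T(\uM\otimes_AA_\ell)$.

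\subsection{Projectivity can be tested after completion}
The map $\Lambda\to\hat\Lambda$ is in general far from faithfully flat. The action of $\tau$ makes up for this.

\begin{Proposition}\label{prop:projective}
Let $R$ be a complete coefficient ring, and let $N$ be a finitely generated $\Lambda$-module such that $(\tau^*N)[\fj^{-1}]\cong N[\fj^{-1}]$. If $\hat N$ is projective of rank $r$ over $\hat\Lambda$, then $N$ is projective of rank $r$ over $\Lambda$. In particular, $\hat N=0$ implies $N=0$.
\end{Proposition}

Let $f$ be the self-map of $\Spec\Lambda$ induced by $\tau$. It is a base change of the Frobenius of $U$, hence a homeomorphism. We need a lemma on its orbits.

\begin{Lemma}\label{lem:orbits}
Let $\fq$ be a prime ideal of $\Lambda$.
\begin{enumerate}[label=$(\alph*)$]
\item There is at most one $i\in\bZ$ such that $f^i(\fq)\in\bV(\fj)$.
\item If $\fq$ is periodic under $f$, then $\fq+\fm\Lambda\neq\Lambda$.
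\end{enumerate}
\end{Lemma}
\begin{proof}
If $(a)$ fails, some prime $\fq'$ contains both $\fj$ and $\tau^m(\fj)$, with $m>0$. Take $a\in A$ non constant. Then $\fq'$ contains $a\otimes1-1\otimes\kappa(a)$ and $a\otimes 1-1\otimes\kappa(a)^{q^m}$, hence also $(a^{q^m}-a)\otimes1$. The inverse image of $\fq'$ in $A$ is thus non zero. As $R$ is an $A_\ell$-algebra, it equals $\ell$. So $\fq'$ contains $g$ and $g-1$, which is absurd.

For $(b)$, suppose that $\tau^m(\fq)\subset\fq$ with $m>0$. Let $L$ be the residue field of $B$ at the prime under $\fq$, and let $L_0$ be the finite subfield of $L$ fixed by $\lambda\mapsto\lambda^{q^m}$. The ideal $\fq'$ of $R\otimes L$ generated by $\fq$ is proper and stable under $\tau^m$. Let $H$ be a finite dimensional $\bF$-subspace of $R$, with a chosen basis. The $L$-subspace $\fq'\cap(H\otimes L)$ has a unique basis in reduced echelon form, and by uniqueness this basis is fixed by $\tau^m$. Hence $\fq'$ is generated by a proper ideal $\fq_0$ of $R\otimes L_0$. This ring is finite over $R$, so $\fq_0$ and $\fm$ generate a proper ideal in it. By faithful flatness, $\fq'$ and $\fm$ generate a proper ideal of $R\otimes L$, and $(b)$ follows.
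\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:projective}]
Let $Z\subset\Spec\Lambda$ be the closed set of primes at which $N$ is not free of rank $r$. It does not meet $\bV(\fm\Lambda)$, by the assumption on $\hat N$. Since $\tau$ is flat, the corresponding set for $\tau^*N$ is $f^{-1}(Z)$. Therefore $Z$ and $f^{-1}(Z)$ agree outside $\bV(\fj)$.

Suppose that $Z$ is non empty, and choose $\fq\in Z$ of minimal height. By Lemma \ref{lem:orbits}$(b)$, the primes $f^i(\fq)$ are distinct. They all have the same height, so those which lie in $Z$ are generic points of components of $Z$. The set $I=\{i\in\bZ\mid f^i(\fq)\in Z\}$ is thus finite and non empty. For $i=\max I$ and for $i=\min I-1$, the prime $f^i(\fq)$ lies in exactly one of $Z$ and $f^{-1}(Z)$, hence in $\bV(\fj)$. This contradicts Lemma \ref{lem:orbits}$(a)$.
\end{proof}

\section{Representations of finite height}\label{sec:local}
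By a \emph{place} of $F$ we mean the valuation at a point of codimension one of a normal variety with function field $F$. In this section we fix a place $x$, with valuation ring $\cO_x$ and uniformizer $\varpi=\varpi_x$. The ring $\cO_x$ is a localization of a smooth $\bF$-algebra, so its Frobenius is finite and flat. We say that $x$ is \emph{above $\ell$} if $\kappa(A)\subset\cO_x$ and $\kappa(\ell)\subset\varpi\cO_x$.

\subsection{Lattices and levels}
Let $\fj_x$ be the kernel of $A\otimes\cO_x\to F$, $a\otimes b\mapsto\kappa(a)b$. Given integers $h,c\geq0$, we put
\[
J_x=\varpi^c\,\fj_x^h\subset A\otimes\cO_x .
\]
The ideals $J_x$ and $\fj^h$ generate the same ideal of $A\otimes F$.

A \emph{lattice} of a motive $\uM$ with coefficients in $R$ is a finitely generated sub-$R\otimes\cO_x$-module $P$ of $M_F$ which spans $M_F$ over $F$. A \emph{lattice} of a finite representation $V$ is an $A$-stable $\cO_x$-lattice $P$ in $D(V)_F$. In both cases, $P^\varphi$ denotes the $\cO_x$-span of $\varphi(P)$, taken in $M_F[\fj^{-1}]$ or in $D(V)_F$.

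\begin{Definition}\label{def:level}
A lattice $P$ has \emph{level $(h,c)$} if
\[
J_xP^\varphi\subset P\quad\text{and}\quad J_xP\subset P^\varphi .
\]
A motive, or a finite representation, has \emph{level $(h,c)$ at $x$} if it has such a lattice. A representation $V$ over a complete coefficient ring has \emph{level $(h,c)$ at $x$} if all the $V/\fm^nV$ do. It has \emph{finite height at $x$} if it has some level at $x$. When no place is mentioned, \emph{level $(h,c)$} means level $(h,c)$ at every $x\in S$.
\end{Definition}

A level is only a bound: the condition gets weaker as $h$ and $c$ grow.

\begin{Lemma}\label{lem:motives-level}
Every motive has some level at $x$, and levels are preserved by change of coefficients and by $\T$. A motive of level $(h,c)$ with coefficients in a filtered colimit of coefficient rings comes from a motive of level $(h,c)$ over one of them.
\end{Lemma}
\begin{proof}
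Choose $h$ such that $\fj^h\tau_M(\tau^*M)\subset M$ and $\fj^hM\subset\tau_M(\tau^*M)$. For any lattice $P$, the two inclusions of Definition \ref{def:level} hold after inverting $\varpi$. By finite generation, they hold for $c$ large. For $R\to R'$, the image of $P\otimes_RR'$ is a lattice of $\uM\otimes_RR'$ of the same level. Taking $R'=R_n$ gives the assertion on $\T$. Finally, a motive with lattices of level $(h,c)$ at the places of $S$ is described by finitely many elements subject to finitely many identities.
\end{proof}

\begin{Proposition}\label{prop:minimal}
The class of finite representations of level $(h,c)$ at $x$ is stable under subobjects, quotients and direct sums. Each $V$ in this class has a smallest lattice $P_x(V)$ of level $(h,c)$. A morphism $V\to V'$ in this class maps $P_x(V)$ into $P_x(V')$, and onto it if the morphism is surjective.
\end{Proposition}
\begin{proof}
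The operation $P\mapsto P^\varphi$ is base change along the Frobenius of $\cO_x$, which is flat. It therefore commutes with finite intersections, and with direct and inverse images by morphisms of Frobenius spaces. This proves the first assertion. It also shows that lattices of level $(h,c)$ are stable under finite intersections.

Suppose that $\ell^nV=0$. Because of $g$, the ideal $J_x$ generates the unit ideal of $(A/\ell^n)\otimes F$, so its image in $(A/\ell^n)\otimes\cO_x$ contains some $\varpi^N$. Let $P$ and $P'$ have level $(h,c)$, and let $k\in\bZ$ be minimal such that $\varpi^kP\subset P'$. By the theory of elementary divisors, the corresponding integer for $P^\varphi$ and $P'^\varphi$ is $qk$. From
\[
\varpi^{k+2N}P^\varphi\subset\varpi^{k+N}P\subset\varpi^NP'\subset P'^\varphi
\]
we get $qk\leq k+2N$, hence $k\leq 2N$. So every $P'$ contains $\varpi^{2N}P$, and a smallest lattice exists.

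Let $\gamma:V\to V'$ be a morphism. The lattice $P_x(V)\cap\gamma^{-1}P_x(V')$ has level $(h,c)$, so it equals $P_x(V)$. If $\gamma$ is surjective, $\gamma P_x(V)$ is a lattice of $V'$ of level $(h,c)$, so it contains $P_x(V')$.
\end{proof}

\begin{Remark}\label{rmk:crystalline}
Lattices over $\cO_x$ correspond bijectively to lattices over the completion $\hat\cO_x$. Hence the level only depends on the action of a decomposition group at $x$. The Tate module of a local shtuka over $\hat\cO_x$ has level $(h,0)$ for some $h$, the lattices being the reductions of the local shtuka (see \cite[Ex.~2.2]{HK} for the case $A/\ell\neq\bF$). Thus crystalline representations in the sense of \cite{HK} have finite height.

So do potentially crystalline ones. Indeed, let $\cO'$ be the ring of integers of a finite separable extension $F'$ of the completion of $F$, and choose $c'$ with $\varpi^{c'}\cO'\subset\hat\cO_x\cdot\cO'^q$. An $\cO'$-lattice of level $(h,c)$ in $D(V)_F\otimes_FF'$ has level $(h,c+c')$ as an $\hat\cO_x$-lattice, and so has its intersection with the completion of $D(V)_F$.
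\end{Remark}

\subsection{Comparison with bounded ramification}
Away from $\ell$, finite height can be expressed without semilinear algebra.

\begin{Theorem}\label{thm:local}
Suppose that $x$ is not above $\ell$. A representation over a complete coefficient ring has finite height at $x$ if and only if it has bounded ramification at $x$.
\end{Theorem}

We begin with two estimates. Let $V$ be a finite representation and let $L$ be the Galois extension of $F$ which it cuts out. Let $\cO_L$ be the integral closure of $\cO_x$ in $L$, a principal ideal domain, and let $\fd$ be the different of $\cO_L$ over $\cO_x$. The point is that the estimates do not involve the size of $V$.

\begin{Lemma}\label{lem:different-to-level}
If $\varpi^c\in\fd$, then $V$ has level $(0,qc)$ at $x$.
\end{Lemma}
\begin{proof}
The module $P=(V\otimes\cO_L)^{\Gal(L|F)}$ is a lattice, and $P^\varphi\subset P$. Let $(b_i)$ be a basis of $\cO_L$ over $\cO_x$. The dual basis $(b_i^*)$ for the trace form lies in $\fd^{-1}$, and $\sum_ib_i^*\sigma(b_i)$ equals $1$ for $\sigma=1$ and $0$ for the other $\sigma\in\Gal(L|F)$. Hence every $v\in V\otimes\cO_L$ satisfies
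\[
v=\sum_ib_i^*\sum_\sigma\sigma(b_iv)\in\varpi^{-c}\cO_LP .
\]
Apply $\varphi$, which fixes $V$. We obtain $V\subset\varpi^{-qc}\cO_LP^\varphi$, and then $\varpi^{qc}P\subset\cO_LP^\varphi\cap D(V)_F=P^\varphi$.
\end{proof}

\begin{Lemma}\label{lem:level-to-different}
If $V$ has level $(0,c)$ at $x$, then $\varpi^{de}\in\fd$, where $e=(q+2)c+1$.
\end{Lemma}
\begin{proof}
Let $\Phi$ be the matrix of $\varphi$ in an $\cO_x$-basis of a lattice of level $(0,c)$. The entries of $\Phi$ and $\Phi^{-1}$ lie in $\varpi^{-c}\cO_x$. The elements of $V$ are the column vectors $\xi$ over $L$ with $\xi=\Phi\xi^{(q)}$, where $\xi^{(q)}$ is obtained by raising the entries to the $q$th power. These entries generate $L$ as an $F$-algebra. They lie in $\varpi^{-c}\cO_L$, as one sees by taking valuations in $\xi^{(q)}=\Phi^{-1}\xi$.

Let $\partial$ be a derivation of $\cO_x$, extended to $L$. We claim that $\varpi^e\partial(\cO_L)\subset\cO_L$. By formal smoothness, $b\mapsto b+\partial(b)\varepsilon$ lifts from $\cO_x[\varepsilon]/\varepsilon^2$ to a ring morphism $\cO_x\to\cO_x[\![\varepsilon]\!]$. Substituting $\varpi^e\varepsilon$ for $\varepsilon$, we get a ring morphism $\Theta$ such that
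\[
\Theta(b)-b\in\varpi^e\varepsilon\,\cO_x[\![\varepsilon]\!],\qquad \Theta(b)\equiv b+\varpi^e\partial(b)\varepsilon\pmod{\varepsilon^2}.
\]
As $\Theta(\varpi)/\varpi$ belongs to $1+\varpi^{e-1}\varepsilon\,\cO_x[\![\varepsilon]\!]$, the morphism $\Theta$ extends to $F\to\cO_x[\![\varepsilon]\!][\varpi^{-1}]$, and $\Theta(\Phi)-\Phi$ has entries in $\varpi^{e-1-c}\varepsilon\,\cO_x[\![\varepsilon]\!]$. Since $L$ is separable over $F$, it extends further to a morphism $\Theta:L\to L[\![\varepsilon]\!]$ congruent to the identity modulo $\varepsilon$. For $\xi\in V$, the vector $w=\Theta(\xi)-\xi$ has no constant term and satisfies
\[
w=(\Theta(\Phi)-\Phi)\,\xi^{(q)}+\Theta(\Phi)\,w^{(q)} .
\]
The first summand has coefficients in $\varpi^c\cO_L$, by the choice of $e$. The coefficient of $\varepsilon^n$ in the second one only involves the coefficients of $w$ of index $<n$. As $qc-c\geq c$, induction shows that all the coefficients of $w$ lie in $\varpi^c\cO_L$. It follows that $\Theta(L)\subset\cO_L[\![\varepsilon]\!][\varpi^{-1}]$. If $b\in\cO_L$, then $\Theta(b)$ is moreover integral over the normal domain $\cO_L[\![\varepsilon]\!]$, so it belongs to it. The coefficient of $\varepsilon$ gives the claim.

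The modules $\Omega_{\cO_x/\bF}$ and $\Omega_{\cO_L/\bF}$ are free of rank $d$. Consider the natural map $\beta:\cO_L\otimes_{\cO_x}\Omega_{\cO_x/\bF}\to\Omega_{\cO_L/\bF}$. By the claim, $\varpi^e$ kills the cokernel of its transpose, so $\det\beta$ divides $\varpi^{de}$. Now $\det\beta$ generates the K\"ahler different of $\cO_L$ over $\cO_x$. This ideal equals $\fd$ for finite flat, generically \'etale, local complete intersection algebras \cite[\S10]{Kun}. The extension $\cO_x\subset\cO_L$ is of this kind, both rings being regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By the two lemmas, it suffices to see that level $(h,c)$ and level $(0,c)$ are the same condition at $x$. This holds if $\fj_x$ generates the unit ideal of $(A/\ell^n)\otimes\cO_x$ for all $n$. If $\kappa(a)\notin\cO_x$ for some $a\in A$, then $1-a\otimes\kappa(a)^{-1}$ lies in $\fj_x$. It is congruent to $1$ modulo $\varpi$, hence invertible in this finite $\cO_x$-algebra. Otherwise there is $a\in\ell$ with $\kappa(a)\in\cO_x^\times$, and $a\otimes1-1\otimes\kappa(a)\in\fj_x$ is invertible modulo $\ell^n$.
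\end{proof}

\section{Algebraization of geometric representations}\label{sec:algebraization}
By Theorem \ref{thm:local}, a representation is geometric if and only if it has some level. In view of Lemma \ref{lem:motives-level}, Theorem \ref{mthm:A} follows from the next statement. We fix $(h,c)$ for the whole section.

\begin{Theorem}\label{thm:main}
Let $R$ be a complete coefficient ring. The functor $\T$ is an equivalence from motives of level $(h,c)$ with coefficients in $R$ to $R$-representations of level $(h,c)$.
\end{Theorem}

\subsection{Sections of bounded size}
Let $V$ be a finite representation, given with a lattice $P_x$ of level $(h,c)$ at each $x\in S$. The \emph{size} of $m\in D(V)$ is
\[
\|m\|=\min\{e\geq0\mid m\in\varpi_x^{-e}P_x\text{ for all }x\in S\}.
\]

\begin{Proposition}\label{prop:generation}
There is an integer $e_0$, independent of $V$ and of the lattices, such that the set $W=\{m\in D(V)\mid \|m\|\leq e_0\}$ is finite and generates $D(V)$ over $B$.
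\end{Proposition}

The proof uses Cartier operators. As $B$ is finite projective over $B^q$, there are finitely many elements $y_i\in B$ and additive maps $\psi_i:B\to B$ such that
\begin{equation}\label{eq:dual-basis}
\psi_i(a^qb)=a\psi_i(b),\qquad b=\sum_iy_i\psi_i(b)^q\qquad(a,b\in B).
\end{equation}
The first rule extends $\psi_i$ to $F$. For any $B$-module $N$, the formula $b\cdot\tau^*n\mapsto\psi_i(b)n$ defines a map $\psi_i:\tau^*N\to N$, natural in $N$. Identifying $\tau^*D(V)$ with $D(V)$, we obtain operators $\psi_i$ on $D(V)$ and $D(V)_F$ such that
\begin{equation}\label{eq:expansion}
\psi_i(b\,\varphi(m))=\psi_i(b)\,m,\qquad m=\sum_iy_i\,\varphi(\psi_i(m)).
\end{equation}

\begin{Lemma}\label{lem:estimate}
For each $b\in\fj^h$ there is an integer $C(b)\geq0$, independent of $V$ and of the lattices, such that for all $m\in D(V)$ and all $i$,
\[
\|b\,\varphi(m)\|\leq q\|m\|+C(b),\qquad \|\psi_i(bm)\|\leq\left\lceil\|m\|/q\right\rceil+C(b).
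\]
\end{Lemma}
\begin{proof}
We work at one place $x\in S$. Choose $c'\geq 0$ with $\varpi^{c'}b\in J_x$. If $m\in\varpi^{-e}P_x$, then $b\varphi(m)\in\varpi^{-qe-c'}P_x$. If $m\in\varpi^{-qe}P_x$, then $bm\in\varpi^{-qe-c'}P_x^\varphi$, and \eqref{eq:expansion} gives
\[
\psi_i(bm)\in\varpi^{-e}\,\psi_i(\varpi^{-c'}\cO_x)\,P_x .
\]
It remains to note that $\psi_i(\varpi^{-c'}\cO_x)$ is a finitely generated sub-$\cO_x$-module of $F$, because $\cO_x$ is finite over $\cO_x^q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generation}]
Put $e_0=2C(g^h)+1$. Let $\Sigma$ be a finite set generating $D(V)$ over $B$, and let $N$ be the $B$-span of
\[
\Sigma'=\{\psi_i(g^hm)\mid m\in\Sigma,\ \text{all }i\}.
\]
By \eqref{eq:expansion}, the image of $\tau^*N$ in $\tau^*D(V)=D(V)$ contains $g^h\Sigma$. As $g$ acts bijectively, this image is $D(V)$, and $N=D(V)$ by faithful flatness. So $\Sigma'$ is again a generating set. If the largest size $e$ of an element of $\Sigma$ exceeds $e_0$, Lemma \ref{lem:estimate} bounds the sizes in $\Sigma'$ by $\lceil e/2\rceil+C(g^h)<e$. After finitely many steps, we reach a generating set contained in $W$.

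For finiteness, embed $D(V)$ in a free module $B^k$. The lattices $P_x$ have bounded denominators in $F^k$, so $W$ is contained in the finite set $B_e^k$ for some $e$.
\end{proof}

\subsection{The motive of a representation}\label{subsec:construction}
Let $V$ be an $R$-representation of rank $r$ and level $(h,c)$. We put
\[
V_n=V/\fm^nV,\qquad D_n=D(V_n),\qquad D=\varprojlim_nD_n,\qquad P_{x,n}=P_x(V_n)\quad(x\in S).
\]
By Proposition \ref{prop:minimal}, the lattice $P_{x,n}$ is stable under $R$, and $P_{x,n+1}$ maps \emph{onto} $P_{x,n}$. We measure sizes with these lattices and define
\[
M=M(V)=\Big\{(m_n)_n\in D\ \Big|\ \sup_n\|m_n\|<\infty\Big\}.
\]
This is a sub-$\Lambda$-module of $D$. It is functorial in $V$, again by Proposition \ref{prop:minimal}.

Let $D^\vee=\varprojlim D_n^\vee$ be the module attached to the dual representation. We equip $D_n^\vee$ with the lattices
\[
P_{x,n}^*=\Hom_{R_n\otimes\cO_x}(P_{x,n},R_n\otimes\cO_x).
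\]
By flat base change $(P_{x,n}^*)^\varphi=(P_{x,n}^\varphi)^*$, so these lattices have level $(h,c)$. The surjectivity of $P_{x,n+1}\to P_{x,n}$ implies that $P^*_{x,n+1}$ maps into $P^*_{x,n}$. Let $M^*\subset D^\vee$ be the module of sequences of bounded size for these lattices.

\begin{Lemma}\label{lem:finite}
The $\Lambda$-module $M$ is finitely generated, and $M\otimes_\Lambda\hat\Lambda\to D$ is an isomorphism.
\end{Lemma}
\begin{proof}
The sets $W_n\subset D_n$ of Proposition \ref{prop:generation} form a projective system of finite sets, whose limit is contained in $M$. The image of this limit in $D_1$ equals the image of $W_n$ for $n$ large, so it generates $D_1$. By Nakayama's lemma, $M$ generates $D$ over $\hat\Lambda$. In the same way, there are $\mu_1,\ldots,\mu_k\in M^*$ which generate $D^\vee$.

Let $m\in M$ and $\mu\in M^*$. There is an $e$ such that the reduction of $\langle m,\mu\rangle\in\hat\Lambda$ lies in $R_n\otimes B_e$ for all $n$. Since $B_e$ has finite dimension,
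\[
\langle m,\mu\rangle\in\varprojlim_nR_n\otimes B_e=R\otimes B_e\subset\Lambda .
\]
Therefore the injection $D\to\hat\Lambda^k$ given by $\mu_1,\ldots,\mu_k$ maps $M$ into $\Lambda^k$, and $M$ is finitely generated. By flatness, $M\otimes_\Lambda\hat\Lambda\to\hat\Lambda^k$ is injective. So the surjection $M\otimes_\Lambda\hat\Lambda\to D$ is injective too.
\end{proof}

\begin{Lemma}\label{lem:is-motive}
The map $\varphi$ makes $M$ a motive $\uM(V)$ of level $(h,c)$, and $\T\uM(V)=V$.
\end{Lemma}
\begin{proof}
As $\tau$ is flat, $\tau^*M$ is a submodule of $\tau^*D=D$, namely the $B$-span of $\varphi(M)$. Let $b\in\fj^h$ and $m\in M$. By Lemma \ref{lem:estimate}, both $b\varphi(m)$ and the $\psi_i(bm)$ belong to $M$. Together with \eqref{eq:expansion}, this yields
\[
\fj^h\cdot\tau^*M\subset M,\qquad \fj^h\cdot M\subset\tau^*M .
\]
Hence $\tau^*M$ and $M$ coincide outside $\bV(\fj)$, which defines $\tau_M$. By Lemma \ref{lem:finite} and Proposition \ref{prop:projective}, $M$ is projective of rank $r$. It is thus a motive, with realization $V$.

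It remains to find the lattices. For $x\in S$, let $P$ be the set of $m\in M_F$ whose reduction lies in $P_{x,n}$ for all $n$. It spans $M_F$, by the definition of $M$. The forms $\mu_1,\ldots,\mu_k$ embed $P$ in $(R\otimes\varpi^{-e}\cO_x)^k$ for some $e$, so $P$ is finitely generated over the Noetherian ring $R\otimes\cO_x$. Let $b\in J_x$ and $m\in P$. Then $b\varphi(m)$ lies in $M_F$ and its reductions lie in $J_xP_{x,n}^\varphi\subset P_{x,n}$, so $b\varphi(m)\in P$. Next, choose $y'_i$ and $\psi'_i$ as in \eqref{eq:dual-basis}, but for the ring $\cO_x$. Since $bm\in\tau^*M_F$, the elements $\psi_i'(bm)\in M_F$ are defined. Their reductions lie in $\psi'_i(P^\varphi_{x,n})\subset P_{x,n}$, so they belong to $P$. Therefore $bm=\sum_iy_i'\varphi(\psi'_i(bm))$ belongs to $P^\varphi$, and $P$ has level $(h,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\uN$ be a motive of level $(h,c)$ and put $V=\T\uN$, so that $D=\hat N$. In view of Lemma \ref{lem:is-motive}, the functors $\T$ and $V\mapsto\uM(V)$ are quasi-inverse once we know that $M(V)=N$ inside $D$.

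Write $N$ as a direct summand of $\Lambda^k$. For $x\in S$, choose a lattice $Q_x$ of $\uN$ of level $(h,c)$. It is contained in $(R\otimes\varpi^{-e}\cO_x)^k$ for some $e$. By minimality, $P_{x,n}$ is contained in the image of $Q_x$ for all $n$. The coordinates of an element of $M(V)$ thus lie in $\varprojlim R_n\otimes B_{e'}\subset\Lambda$ for some $e'$. This shows that
\[
M(V)\subset\Lambda^k\cap\hat N=N .
\]
This inclusion is a morphism of motives, as both structures are induced by $\varphi$ on $D$. Its cokernel has zero completion by Lemma \ref{lem:finite}, so it vanishes by Proposition \ref{prop:projective}.
\end{proof}

\begin{Remark}
By Theorem \ref{thm:main} and Lemma \ref{lem:motives-level}, a geometric representation has finite height at every place of $F$. In particular, the notion does not depend on the compactification $X$.
\end{Remark}

\section{Families of motives}\label{sec:families}
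A motive involves only finitely many coefficients, and these can be moved. In this last section we combine this observation with Theorem \ref{mthm:A}.

\subsection{Approximation by Anderson $A$-motives}
The next theorem contains Theorem \ref{mthm:B}.

\begin{Theorem}\label{thm:limits}
Let $V$ be an $A_\ell$-representation. The following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item $V$ is geometric.
\item There are a motive $\uN$ with coefficients in a polynomial ring $A[s_1,\ldots,s_m]$ and a point $\alpha\in A_\ell^m$ such that $V$ is a direct summand of $\T\uN_\alpha$, where $\uN_\alpha$ is the specialization of $\uN$ at $\alpha$.
\item There is a pair $(h,c)$ such that each $V/\ell^nV$ is a subquotient of the Tate module of an Anderson $A$-motive over $B$ of level $(h,c)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume $(ii)$, and choose $\alpha_n\in A^m$ congruent to $\alpha$ modulo $\ell^n$. The $\uN_{\alpha_n}$ are Anderson $A$-motives, and any level of $\uN$ is a level of all of them. Moreover $\T_\ell\uN_{\alpha_n}$ and $\T\uN_\alpha$ are isomorphic modulo $\ell^n$. This gives the property stated in Theorem \ref{mthm:B}, which in turn implies $(iii)$.

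Assume $(iii)$. A finite subquotient of $\T_\ell\uM$ is a subquotient of some $\T_\ell\uM/\ell^k\T_\ell\uM$, by the Artin--Rees lemma. So $V$ has level $(h,c)$ by Proposition \ref{prop:minimal}, and $(i)$ holds.

Assume $(i)$, and write $V=\T\uM$ with $\uM$ a motive with coefficients in $A_\ell$. Choose $M'$ such that $M\oplus M'=\Lambda^k$, and put $M''=M'\oplus\Lambda^k$. Outside $\bV(\fj)$ we have
\[
\tau^*M''\cong\tau^*M'\oplus M\oplus M'\cong\tau^*M'\oplus\tau^*M\oplus M'\cong\Lambda^k\oplus M'\cong M''.
\]
So $M''$ underlies a motive, and $\uM$ is a direct summand of a motive whose module is free. Let $\Phi\in\GL_{2k}(\Lambda[\fj^{-1}])$ be the matrix of the latter. We now use Whitehead's identity. For square matrices $P$ and $Q$ of size $2k$, the matrix
\[
w(P,Q)=\begin{pmatrix}1&P\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-Q&1\end{pmatrix}\begin{pmatrix}1&P\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
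\]
is always invertible, and $w(\Phi,\Phi^{-1})=\operatorname{diag}(\Phi,\Phi^{-1})$. Since $\Lambda[\fj^{-1}]=A_\ell\otimes_A(A\otimes B)[\fj^{-1}]$, we can write
\[
\Phi=\sum_{i=1}^m\alpha^{(i)}P_i,\qquad\Phi^{-1}=\sum_{i=1}^m\alpha^{(i)}Q_i,
\]
with $\alpha^{(i)}\in A_\ell$ and with matrices $P_i,Q_i$ over $(A\otimes B)[\fj^{-1}]$. The free motive $\uN$ with matrix $w(\sum s_iP_i,\sum s_iQ_i)$ and the point $\alpha=(\alpha^{(i)})_i$ satisfy $(ii)$.
\end{proof}

\subsection{Deformation rings}
We first bound the tangent space.

\begin{Lemma}\label{lem:finiteness}
Let $R$ be a complete coefficient ring of finite cardinality. There are only finitely many continuous morphisms $\pi_1(U)\to\GL_r(R)$ of level $(h,c)$.
\end{Lemma}
\begin{proof}
Let $V$ be such a representation. We use the lattices of Subsection \ref{subsec:construction} for $V$ and its dual. By Proposition \ref{prop:generation}, there are $F$-bases $(m_i)$ of $D(V)_F$ and $(\mu_j)$ of $D(V^\vee)_F$ made of elements of $D(V)$ and $D(V^\vee)$ of size at most $e_0$. By Lemma \ref{lem:estimate}, the elements
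\[
\langle m_i,\mu_j\rangle,\qquad\langle g^h\varphi(m_i),\mu_j\rangle
\]
lie in a finite set $R\otimes B_e$ which does not depend on $V$. They determine the matrix of $\varphi$ in the basis $(m_i)$, because $g$ is a unit of $R\otimes B$ and $m\mapsto(\langle m,\mu_j\rangle)_j$ is injective and $F$-linear. So there are finitely many possibilities for the Frobenius space of $V$, hence for the kernel of $V$, and the lemma follows.
\end{proof}

We shall use the following form of Artin approximation \cite[Tag 07XB]{Stack}. Let $A'$ be a finitely generated $\bF$-algebra, and consider a category fibred in groupoids over $A'$-schemes which is limit preserving on objects. Let $\xi$ be an object over a complete Noetherian local $A'$-algebra $(R,\fm)$ with finite residue field. Then there are a finitely generated $A'$-algebra $R_0$, a maximal ideal $\fm_0$, an object $\xi_0$ over $R_0$, an $A'$-isomorphism $R/\fm^2\cong R_0/\fm_0^2$ under which $\xi$ and $\xi_0$ become isomorphic, and an isomorphism of graded rings $\operatorname{gr}_\fm R\cong\operatorname{gr}_{\fm_0}R_0$.

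\begin{proof}[Proof of Theorem \ref{mthm:C}]
We argue first as in \cite{Ram}. By Proposition \ref{prop:minimal}, the lifts of $\bar\rho$ of level $(h,c)$ form a functor on Artinian local $A_\ell$-algebras with residue field $k$, and this functor commutes with fibre products. Indeed, a base change of a lift $V$ is a quotient of a power of $V$, and a lift over a fibre product embeds in the direct sum of its two projections. The tangent space is finite by Lemma \ref{lem:finiteness}. By Schlessinger's criterion \cite{Sch}, the functor is pro-represented by a complete Noetherian local ring $(R^\square,\fm)$.

The universal lift has level $(h,c)$. By Theorem \ref{thm:main}, it is the realization of a motive $\uM$ of level $(h,c)$. Let $A'=A$ if $\kappa$ is injective, and let $A'=A[(\ker\kappa)^{-1}]$ otherwise, so that every $A'$-algebra is a coefficient ring. By Lemma \ref{lem:motives-level}, the approximation statement applies to motives of level $(h,c)$. Let $R_0$, $\fm_0$ and $\uM_0$ be the data obtained from $\uM$, and let $\hat R_0$ be the completion of $R_0$ at $\fm_0$.

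The representation $\T(\uM_0\otimes_{R_0}\hat R_0)$ has level $(h,c)$, and modulo $\fm_0^2$ it is the reduction of the universal lift. After lifting the basis, it is classified by a morphism $R^\square\to\hat R_0$ which induces the given isomorphism $R^\square/\fm^2\cong R_0/\fm_0^2$. This morphism is therefore surjective. It is bijective because $R^\square/\fm^n$ and $R_0/\fm_0^n$ have the same cardinality for all $n$.
\end{proof}

\subsection{Frobenius polynomials and companions}
Let $\cO$ be the ring of integers of a finite extension $E$ of $K_\ell$, with uniformizer $\pi$. By a \emph{submotive} we mean the kernel of a morphism of motives which is surjective on the underlying modules.

\begin{Lemma}\label{lem:submotives}
Let $\uM$ be a motive with coefficients in $\cO$. The realization functor induces a bijection between the submotives of $\uM\otimes_\cO E$ and the subrepresentations of $\T\uM\otimes_\cO E$.
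\end{Lemma}
\begin{proof}
A subrepresentation amounts to a torsion-free quotient $V''$ of $\T\uM$, which is geometric by Proposition \ref{prop:minimal}. Theorem \ref{mthm:A} gives a morphism $\uM\to\uM''$ with $\T\uM''=V''$. It is surjective, by Proposition \ref{prop:projective} applied to its cokernel.

Conversely, given a submotive of $\uM\otimes_\cO E$, let $M''$ be the image of $M$ in the quotient. It has no $\pi$-torsion, and $\tau_M$ induces an isomorphism $\tau^*M''\to M''$ outside $\bV(\fj)$. The finite $B$-module $M''/\pi^nM''$ is isomorphic to its Frobenius pullback. Its Fitting ideals are therefore idempotent, so it is projective over $B$. It corresponds to a quotient of $\T\uM/\pi^n\T\uM$, which is flat over $\cO/\pi^n$ by \eqref{eq:comparison}. In the limit we get a torsion-free quotient of $\T\uM$, and $M''$ is a motive with this realization by Proposition \ref{prop:projective}. The two constructions are inverse to each other by Theorem \ref{mthm:A}.
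\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:D}]
By Theorem \ref{thm:main} and Lemma \ref{lem:motives-level}, we have $V=\T(\uM\otimes_{R_0}\cO)$ for a finitely generated sub-$A$-algebra $R_0\subset\cO$ and a motive $\uM$ of level $(h,c)$ with coefficients in $R_0$.

We prove $(1)$. Let $k_u$ be the residue field of $u$, of degree $\delta$ over $\bF$. The ideal $\fj$ generates the unit ideal of $R_0[\fp_u^{-1}]\otimes k_u$. So $\varphi^\delta$ is a linear automorphism of the fibre $M_u$ of $M$ over this ring. The polynomial $\det(1-Y\varphi^\delta\mid M_u)$ is fixed by $\tau$, because $\tau_M$ intertwines $\tau^*\varphi^\delta$ with $\varphi^\delta$. Its coefficients thus lie in $R_0[\fp_u^{-1}]$. Now take the fibre of \eqref{eq:comparison} at a point of $\Spec\tilde B$ above $u$. On the $\varphi$-invariant vectors, the linear extension of $\varphi^\delta$ is the inverse of $\Frob_u$. Hence the polynomial is $\chi_u(V)$.

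We prove $(2)$. By Noether normalization, there is a non zero $b\in A$ such that $R_0[b^{-1}]$ is finite over a polynomial subring $A[b^{-1}][s_1,\ldots,s_m]$. Let $\ell'\neq\ker\kappa$ be a maximal ideal which does not contain $b$. Since $A_{\ell'}$ is uncountable, we may send the $s_i$ to elements of $A_{\ell'}$ which are algebraically independent over $K$. This extends to an embedding $\iota$ of the fraction field $Q$ of $R_0$ in a finite extension $E'$ of $K_{\ell'}$, and $\iota(R_0)$ lies in its ring of integers $\cO'$. Let $V'$ be the realization of $\uM\otimes_{R_0}\cO'$ over the affine variety $U'$. It is geometric, and the computation above shows that $\chi_u(V')=\iota\chi_u(V)$.

To compare monodromy groups, fix a closed point $u\in U'$ and an embedding $\bar k_u\subset\bar Q$. For an algebraically closed field $\Omega\supset\bar Q$, taking the fibre along $\Omega\otimes B\to\Omega\otimes k_u\to\Omega$ defines a tensor functor $\omega$ from motives with coefficients in $\Omega$ to vector spaces. Let $G_\Omega\subset\GL(\omega(\uM\otimes_{R_0}\Omega))$ be the reduced subgroup which stabilizes the fibres of all submotives of finite sums of motives $(\uM^{\otimes i}\otimes(\uM^\vee)^{\otimes j})\otimes_{R_0}\Omega$. Such a submotive is defined over a finitely generated sub-$\bar Q$-algebra of $\Omega$. The group $G_{\bar Q}$ stabilizes the fibres of all its specializations to $\bar Q$, hence its own fibre by the Nullstellensatz. Thus $G_\Omega$ is the base change of $G_{\bar Q}$. We carry out this construction over $U'$, which does not change the monodromy group of $V$ since $\pi_1(U')\to\pi_1(U)$ is surjective.

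Take $\Omega=\bar E$. Over the completion of $\bar E$, the limit of the fibres of \eqref{eq:comparison} identifies $\omega$ with the realization functor. By Lemma \ref{lem:submotives}, applied to the finite extensions of $E$, the group $G_{\bar E}$ becomes the stabilizer of all subrepresentations of finite sums of the $(V^{\otimes i}\otimes(V^\vee)^{\otimes j})\otimes_\cO\bar E$. By Chevalley's theorem, this is the Zariski closure of the monodromy group of $V$. The same holds for $V'$, so both closures are conjugate to base changes of $G_{\bar Q}$.

We prove $(3)$. The field $E$ is the completion of a finite extension of $K$. Hence the elements of $\cO$ which are algebraic over $K$ form an excellent henselian discrete valuation ring $\cO^{\mathrm{alg}}$ with completion $\cO$. By Greenberg's theorem \cite{Gre}, the $\cO^{\mathrm{alg}}$-points of a scheme of finite type are dense in its $\cO$-points. So the inclusion $R_0\to\cO$ is congruent modulo $\fm^n$ to a morphism of $A$-algebras $R_0\to\cO^{\mathrm{alg}}$. The corresponding specialization of $\uM$ has the required properties.
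\end{proof}

The next statement is immediate from Theorem \ref{mthm:D}$(3)$.

\begin{Corollary}\label{cor:rigid}
Let $V$ be an $\cO$-representation of level $(h,c)$. Suppose that for some $n$, every $\cO$-representation of level $(h,c)$ congruent to $V$ modulo $\fm^n$ is isomorphic over $E$ to a twist of $V$ by a character. Then a twist of $V\otimes_\cO E$ comes from a motive with coefficients in a finite extension of $K$.
\end{Corollary}

Our last consequence does not mention motives.

\begin{Corollary}\label{cor:rational}
Let $U$ be any smooth connected affine variety of positive dimension over $\bF$, and let $k$ be a finite extension of $\bF$. Let $V$ be a $k[\![\pi]\!]$-representation of $\pi_1(U)$ with bounded ramification at every $x\in S$. Then the $L$-function $\prod_u\det(1-Y^{\deg u}\Frob_u^{-1}\mid V)^{-1}$ is a rational function of $Y$.
\end{Corollary}
\begin{proof}
Take $A=\bF[\pi]$, $\ell=(\pi)$ and $\kappa(\pi)=1$. No place is above $\ell$, so $V$ is geometric, and $\fj=(\pi-1)$ generates the unit ideal of $k[\![\pi]\!]\otimes B$. By Theorem \ref{mthm:A}, $V$ comes from a finite projective $k[\![\pi]\!]\otimes B$-module $M$ with a $\tau$-linear endomorphism $\varphi$. By the proof of Theorem \ref{mthm:D}$(1)$, the factor at $u$ is $\det(1-Y^{\deg u}\varphi^{\deg u}\mid M_u)^{-1}$. For a locally free $\tau$-sheaf on a smooth affine variety with coefficients in a field, here $k(\!(\pi)\!)$, the product of these factors is a polynomial or the inverse of one. This is Anderson's trace formula (\cite{And2}, \cite[Chap.~8]{BP}).
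\end{proof}

\subsection{Two examples}
We end by showing that neither the extension of coefficients nor the bound on ramification can be removed from Theorem \ref{mthm:A}. Let $A=\bF[t]$, $\ell=(t)$, $B=\bF[\theta,\theta^{-1}]$ and $\kappa(t)=\theta$.

\begin{Example}\label{ex:uncountable}
For $\alpha\in tA_\ell$, let $V_\alpha$ be the realization of the motive with basis $(e_1,e_2)$ such that
\[
\varphi(e_1)=e_2,\qquad\varphi(e_2)=(t-\theta)e_1+\alpha e_2 .
\]
It is geometric, and crystalline at $\theta=0$. Its reduction modulo $t$ is the space of roots of $\theta y^{q^2}+y$. The Galois group acts on it through the whole of $\bF_{q^2}^\times\rtimes\Gal(\bF_{q^2}|\bF)$, so $V_\alpha\otimes_{A_\ell}K_\ell$ is absolutely irreducible. At the point $\theta=1$, the inverse of Frobenius has trace $\alpha$ and determinant $1-t$. The ratio $\alpha^2/(1-t)$ is unchanged by twisting, and it takes uncountably many values. There are countably many $A$-motives over $\bF(\theta)$, and each rational Tate module has finitely many constituents. Hence, for $\alpha$ outside a countable set, no twist of $V_\alpha\otimes_{A_\ell}K_\ell$ is a subquotient of the rational Tate module of an Anderson $A$-motive.
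\end{Example}

\begin{Example}
Let $V$ be the $A_\ell$-representation whose $\varphi$-module over $\hat\Lambda=B[\![t]\!]$ has matrix $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, where $b=\sum_{n\geq0}t^n\theta^{qn+1}$. It is unramified on the whole affine line, and in particular crystalline above $\ell$. The field cut out by $V/t^{n+1}V$ contains a root of $y-y^q=\theta^{qn+1}$, so it has a ramification break equal to $qn+1$ at $\theta=\infty$. Thus $V$ is not geometric, and it does not come from a motive with coefficients in $A_\ell$.
\end{Example}

\end{document}
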